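# A short proof of the cumulant characterization of bi-freeness with amalgamation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charlesworth, Nelson and Skoufranis proved that pairs of $B$-faces are bi-free over $B$ if and only if their mixed operator-valued bi-free cumulants vanish. We give a short, self-contained proof for an arbitrary unital algebra $B$. To each word of left and right operators we attach a centred vector, modelled on the free Appell polynomials. In a free product, one induction shows both that this vector factorizes and that the mixed cumulant is zero.

## 1. Introduction

We prove the following theorem. The definitions are recalled below.

**Theorem** ([CNS2, Theorem 8.1.1]). *Let $B$ be a unital complex algebra, and let $(C_k,D_k)_{k\in K}$ be pairs of $B$-faces in a $B$-$B$-non-commutative probability space. The family is bi-free over $B$ if and only if*
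$$\kappa_{1_\chi}(T_1,\dots,T_n)=0$$
*for every $\chi:[n]\to\{\ell,r\}$, every non-constant $\epsilon:[n]\to K$, and all $T_i$ with $T_i\in C_{\epsilon(i)}$ when $\chi(i)=\ell$ and $T_i\in D_{\epsilon(i)}$ when $\chi(i)=r$.*

**Previous proofs.** The case of left faces alone is Speicher's theorem [S]. Bi-freeness was introduced by Voiculescu [V]. Mastnak and Nica [MN] defined the scalar cumulants and asked whether they characterize it. Charlesworth, Nelson and Skoufranis proved this for $B=\mathbb C$ in [CNS1] and for general $B$ in [CNS2]. Their general proof has three substantial parts:

- a long case analysis showing that the moment function is bi-multiplicative [CNS2, §5];
- an expansion of products in the free product over shaded LR diagrams and their lateral refinements [CNS2, §7];
- an identity between signed counts of these diagrams and sums of Möbius functions [CNS1].

I know of no simpler proof for general $B$. For $B=\mathbb C$ there are other routes. Liu [L] proves a three-faced extension by comparing recursions for mixed moments. The shortest route I know comes from Charlesworth's alternating moment condition [C]. He shows that vanishing of mixed cumulants implies this condition, that the free product satisfies it (by a tensor factorization), and that it determines all mixed moments. The last step centres a product by choosing a complex root of a polynomial, which is not possible over an arbitrary $B$. His discussion of amalgamation takes the Theorem as known.

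**What is new.** The proof below covers every $B$ and rests on two observations.

1. If right operators are written to the right of the vector on which they act, then evaluating a word is a composition of bimodule maps (§3). This replaces the case analysis.
2. An explicit alternating sum centres every word and satisfies a simple recursion (§4). In a free product, this recursion gives the vanishing of mixed cumulants in one computation, equation (5).

We need no diagrams, no Möbius function identity, no intermediate moment condition, and no formula for cumulants of products. We use no result of the papers above, not even Speicher's theorem. The only outside facts are that a non-crossing partition of a nonempty set has an interval block, and Möbius inversion in a finite poset. The latter appears only in §6, which checks that our cumulants are exactly those of [CNS2].

**Credit.** The nested evaluation in §3 is Speicher's [S], and the reordering of indices is that of [MN]. For $B=\mathbb C$ and left operators only, the vectors of §4 are Anshelevich's free Appell polynomials applied to the vacuum. Their expansion, recursion and factorization appear in [A, §3], where factorization is deduced from the vanishing of mixed free cumulants. Here the two are proved together. Our induction, which removes one operator from an end of a tensor, follows the pattern of the scalar factorization in [C].

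## 2. The setting

All bimodules and tensor products are over $B$, and $[n]=\{1,\dots,n\}$.

A *$B$-$B$-non-commutative probability space* consists of a unital algebra $\mathcal A$, a unital homomorphism $b\mapsto L_b$ and a unital anti-homomorphism $b\mapsto R_b$ from $B$ to $\mathcal A$ with commuting ranges, and a unital linear map $E:\mathcal A\to B$ such that
$$E(L_bR_cT)=bE(T)c,\qquad E(TL_b)=E(TR_b).$$
Let $\mathcal A_\ell$ be the commutant of the $R_b$, and $\mathcal A_r$ the commutant of the $L_b$. A *pair of $B$-faces* is a pair of subalgebras $(C,D)$ with $L_B\subseteq C\subseteq\mathcal A_\ell$ and $R_B\subseteq D\subseteq\mathcal A_r$.

A *pointed bimodule* is a direct sum of bimodules $X=B\oplus X^\circ$. Write $p$ for the projection onto $B$, and put $\xi=1_B$. The algebra $\mathcal L(X)$ of linear operators is a probability space as above, with $L_bx=bx$, $R_bx=xb$ and $E(T)=p(T\xi)$.

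Every $\mathcal A$ acts on a pointed bimodule so that these three formulas hold. Indeed, as in [CNS2, §3.2], let $X_{\mathcal A}$ be the quotient of $\mathcal A$ by the left ideal generated by all $L_b-R_b$. Put $bxc=L_bR_cx$ and let $\xi$ be the class of $1$. Then $b\xi=\xi b$, and $E$ descends to a bimodule map $p$ with $p(b\xi)=b$. Hence $X_{\mathcal A}=B\xi\oplus\ker p$ is a pointed bimodule.

The *free product* of pointed bimodules $(X_k)_{k\in K}$ is
$$X=B\oplus\bigoplus_{q\ge1}\ \bigoplus_{k_1\ne k_2\ne\dots\ne k_q}X_{k_1}^\circ\otimes\dots\otimes X_{k_q}^\circ .$$
Let $Y_k$ be the sum of $B$ and the summands with $k_1\neq k$. Let $Y_k'$ be the sum of $B$ and the summands with $k_q\ne k$. Then $X=X_k\otimes Y_k=Y_k'\otimes X_k$. Using these two decompositions, put
$$\lambda_k(T)=T\otimes\mathrm{id}\quad(T\in\mathcal L(X_k)_\ell),\qquad \rho_k(T)=\mathrm{id}\otimes T\quad(T\in\mathcal L(X_k)_r).$$
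These operators lie in $\mathcal L(X)_\ell$ and $\mathcal L(X)_r$ respectively, and both restrict to $T$ on $X_k\subseteq X$. Also $\lambda_k(L_b)=L_b$ and $\rho_k(R_b)=R_b$.

The family $(C_k,D_k)$ is *bi-free over $B$* if there are pointed bimodules $X_k$ and unital homomorphisms $l_k:C_k\to\mathcal L(X_k)_\ell$ and $r_k:D_k\to\mathcal L(X_k)_r$ such that the substitution
$$T\mapsto\widehat T=\lambda_k(l_k(T))\quad(T\in C_k),\qquad T\mapsto\widehat T=\rho_k(r_k(T))\quad(T\in D_k)$$
preserves the joint $B$-valued distribution. This means that it preserves the expectation of every word in elements of the faces and coefficients $L_b,R_b$.

## 3. Moments and cumulants

Let $\mathcal A$ act on a pointed bimodule $X$ as in §2. Make $\mathcal A_\ell$ and $\mathcal A_r$ into bimodules by
$$b\cdot T\cdot c=L_bTL_c\quad(T\in\mathcal A_\ell),\qquad b\cdot T\cdot c=R_cTR_b\quad(T\in\mathcal A_r).$$
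Faces are sub-bimodules. The actions
$$\mathcal A_\ell\otimes X\to X,\quad T\otimes x\mapsto Tx,\qquad\qquad X\otimes\mathcal A_r\to X,\quad x\otimes T\mapsto Tx\tag{1}$$
are well-defined bimodule maps. For the first, this follows from $(b\cdot T\cdot c)x=b\,T(cx)$ and $T(xc)=(Tx)c$. For the second, it follows from $(b\cdot T\cdot c)x=T(xb)\,c$ and $T(bx)=b\,Tx$.

Fix $\chi:[n]\to\{\ell,r\}$, and call $i$ *left* or *right* according to $\chi(i)$. Let $\prec$ be the order that lists the left indices increasingly and then the right indices decreasingly.

**Convention.** The words *first, last, interval, initial segment, final segment* and *non-crossing* refer to $\prec$, restricted to the subset in question. Intervals and segments are nonempty. The symbols $\min$, $\max$, $<$, and the order of factors in $\prod$, refer to the usual order.

Write $NC(S)$ for the set of non-crossing partitions of $S\subseteq[n]$. Thus $NC([n])$ is the lattice $BNC(\chi)$ of bi-non-crossing partitions. For $T_i\in\mathcal A_{\chi(i)}$ put
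$$M_S=\bigotimes_{i\in S}\mathcal A_{\chi(i)},\qquad T_S=\bigotimes_{i\in S}T_i\in M_S,$$
with tensor factors in the order $\prec$. Here $M_\emptyset=B$ and $T_\emptyset=1$.

The index $\min S$ is first in $S$ if it is left, and last if it is right. Starting from the inclusion $M_\emptyset\to X$ and iterating (1), we therefore obtain **bimodule maps**
$$v:M_S\to X,\qquad v(T_S)=\Big(\prod_{i\in S}T_i\Big)\xi .$$
For example, if $\chi=(\ell,r,\ell,r)$, then $v(T_1\otimes T_3\otimes T_4\otimes T_2)=T_1T_2T_3T_4\xi$. The *moment maps* are the bimodule maps $m=p\circ v:M_S\to B$, so that $m(T_S)=E(\prod_{i\in S}T_i)$.

Let $f$ be any family of bimodule maps $M_I\to B$, one for each nonempty $I\subseteq[n]$. To *contract* an interval $I$ of $S$ is to apply
$$\mathrm{id}\otimes f\otimes\mathrm{id}:M_S\to M_{S\setminus I}.$$
Contractions of disjoint intervals commute, since they act on different tensor factors. For a set $\mathcal I$ of disjoint intervals, let $f_{\mathcal I}$ be the map that contracts them all.

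For $\pi\in NC(S)$, define $f_\pi:M_S\to B$ by contracting an interval block and repeating with the remaining partition. The empty partition gives $\mathrm{id}_B$. The choices do not matter, by induction on the number of blocks: of two possible first blocks, either can be contracted directly after the other, and the two contractions commute.

The *cumulant maps* $\kappa:M_S\to B$, for $S\ne\emptyset$, are the bimodule maps determined recursively by
$$m=\sum_{\pi\in NC(S)}\kappa_\pi\qquad\text{on }M_S.\tag{2}$$
This identity holds trivially for $S=\emptyset$ as well. In §6 we check that $\kappa(T_{[n]})$ is the cumulant $\kappa_{1_\chi}(T_1,\dots,T_n)$ of [CNS2].

By the *moments* and the *cumulants of a tuple* $(T_1,\dots,T_n)$ we mean the values of $m$ and of $\kappa$ on all tensors $\bigotimes_{i\in S}b_i\cdot T_i\cdot c_i$. By (2) and induction on $|S|$, each of these two collections determines the other.

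## 4. Wick vectors

Fix $T_i\in\mathcal A_{\chi(i)}$. For $S\subseteq[n]$ define
$$W(S)=\sum_{\mathcal I}(-1)^{|\mathcal I|}\,v\big(\kappa_{\mathcal I}(T_S)\big)\in X,$$
where $\mathcal I$ runs over all sets of pairwise disjoint intervals of $S$, including the empty set. For example, $W(\emptyset)=\xi$ and $W(\{i\})=T_i\xi-E(T_i)$.

**Lemma 1.** *Let $S\ne\emptyset$ and $i=\min S$. Then $W(S)\in X^\circ$. If $i$ is left, then*
$$W(S)=T_iW(S\setminus\{i\})-\sum_{I\text{ initial segment of }S}\kappa(T_I)\,W(S\setminus I).\tag{3}$$
*If $i$ is right, then*
$$W(S)=T_iW(S\setminus\{i\})-\sum_{I\text{ final segment of }S}W(S\setminus I)\,\kappa(T_I).\tag{4}$$

*Proof.* An interval crosses nothing. So adjoining $\mathcal I$ is a bijection from $NC(S\setminus\bigcup\mathcal I)$ onto $\{\pi\in NC(S):\mathcal I\subseteq\pi\}$, and (2) gives $m(\kappa_{\mathcal I}(T_S))=\sum_{\pi\supseteq\mathcal I}\kappa_\pi(T_S)$. Hence
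$$pW(S)=\sum_{\pi\in NC(S)}\kappa_\pi(T_S)\sum_{\mathcal I\subseteq\{\text{interval blocks of }\pi\}}(-1)^{|\mathcal I|}=0,$$
because every $\pi$ has an interval block.

Suppose $i$ is left, so that it is first in $S$. The sets $\mathcal I$ that do not cover $i$ are those occurring in $W(S\setminus\{i\})$. They contribute $T_iW(S\setminus\{i\})$, since $v(T_i\otimes w)=T_iv(w)$. Every other $\mathcal I$ consists of an initial segment $I$ and a set of disjoint intervals of $S\setminus I$. For fixed $I$ these contribute $-\kappa(T_I)W(S\setminus I)$, since $v$ is a bimodule map. This proves (3). If $i$ is right, it is last in $S$, and the same argument at that end proves (4). ∎

## 5. Proof of the Theorem

Let $X$ be the free product of pointed bimodules $X_k$, and work in $\mathcal L(X)$. Fix a colouring $\epsilon:[n]\to K$. Let $T_i$ be in the range of $\lambda_{\epsilon(i)}$ if $i$ is left, and in the range of $\rho_{\epsilon(i)}$ if $i$ is right. The *runs* of $S$ are its maximal intervals of constant colour.

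If all elements of $J$ have colour $k$, then $W(J)\in X_k$ by (3) and (4), since the operators involved preserve $X_k$. If also $J\neq\emptyset$, then $W(J)\in X_k^\circ$ by Lemma 1.

**Proposition 2.** *If $S\neq\emptyset$ has runs $J_1\prec\dots\prec J_q$, then*
$$W(S)=W(J_1)\otimes\dots\otimes W(J_q),$$
*and $\kappa(T_S)=0$ if $q\ge2$.*

*Proof.* We use induction on $|S|$. There is nothing to prove if $q=1$, so let $q\geq2$. Suppose that $i=\min S$ is left. Then $i$ is the first element of $J=J_1$. Put $k=\epsilon(i)$ and
$$y=W(J_2)\otimes\dots\otimes W(J_q)\in Y_k .$$
By the definition of $\lambda_k$, we have $T_i(x\otimes y)=T_ix\otimes y$ for $x\in X_k$.

For an initial segment $I$ of $S$, the induction hypothesis gives:

- $W(S\setminus I)=W(J\setminus I)\otimes y$ if $I\subseteq J$ (for $I=J$ both sides equal $y$);
- $\kappa(T_I)=0$ if $J\subsetneq I\subsetneq S$.

Apply (3) to $S$, move the term $I=S$ to the left side, and then apply (3) to $J$:
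$$\kappa(T_S)+W(S)=\Big(T_iW(J\setminus\{i\})-\sum_{I\text{ initial segment of }J}\kappa(T_I)W(J\setminus I)\Big)\otimes y=W(J)\otimes y.\tag{5}$$
Now $\kappa(T_S)$ lies in $B$, whereas $W(S)$ and the alternating tensor $W(J)\otimes y$ lie in $X^\circ$. Therefore $\kappa(T_S)=0$ and $W(S)=W(J)\otimes y$.

If $i$ is right, take $J=J_q$ and $y=W(J_1)\otimes\dots\otimes W(J_{q-1})\in Y'_{\epsilon(i)}$. The same computation with (4) gives $\kappa(T_S)+W(S)=y\otimes W(J)$, with the same conclusion. ∎

**Bi-freeness implies vanishing.** A tuple $(T_i)$ taken from bi-free faces has the same moments as its image $(\widehat T_i)$ in the free product, and hence the same cumulants. The mixed ones vanish by Proposition 2.

**Vanishing implies bi-freeness.** Let each $X_k$ be a copy of $X_{\mathcal A}$, and let $l_k,r_k$ be the restrictions of the action of $\mathcal A$. Form the free product and the operators $\widehat T$.

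A tuple of a single colour $k$ has the same moments as its image, because the image acts on $X_k\subseteq X$ by the original action. So it has the same cumulants. Mixed cumulants vanish in $\mathcal A$ by hypothesis, and in the free product by Proposition 2. This remains true with coefficients inserted, since the faces and the ranges of $\lambda_k,\rho_k$ are sub-bimodules.

Thus every tuple from the faces has the same cumulants as its image, and hence the same moments:
$$E(T_1\cdots T_n)=p(\widehat T_1\cdots\widehat T_n\xi).$$
The coefficients $L_b,R_b$ belong to the faces and are sent to $L_b,R_b$. So the joint distributions agree, and the family is bi-free. ∎

## 6. Agreement with the cumulants of [CNS2]

It remains to match definitions. In [CNS2, Definitions 5.1.1 and 6.1.3],
$$\kappa_{1_\chi}(T_1,\dots,T_n)=\sum_{\pi\in NC([n])}\mu(\pi,1_\chi)\,E_\pi(T_1,\dots,T_n),$$
where $\mu$ is the Möbius function, $1_\chi$ is the one-block partition, and $E_\pi$ is given by a recursion recalled below.

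Our maps satisfy $m_\sigma=\sum_{\pi\le\sigma}\kappa_\pi$ for $\sigma\in NC(S)$. To see this, take an interval block $I$ of $\sigma$. A non-crossing refinement of $\sigma$ is the union of an arbitrary $\tau\in NC(I)$ and an arbitrary non-crossing refinement of $\sigma\setminus\{I\}$. Contract the blocks of $\tau$ first, sum over $\tau$ using (2), and use induction. Möbius inversion now gives
$$\kappa(T_{[n]})=\sum_{\pi\in NC([n])}\mu(\pi,1_\chi)\,m_\pi(T_{[n]}).$$
So it suffices to show that $E_\pi=m_\pi$.

The recursion defines $E_\pi(Z)$ for $\pi\in NC(S)$ and an arbitrary tuple $Z=(Z_i)_{i\in S}$ in $\mathcal A$. Let $V$ be the block whose minimum $a$ is largest, and put
$$b=E\Big(\prod_{i\in V}Z_i\Big),\qquad P=\{i\in S\setminus V:i>a\}.$$
If $V=S$, then $E_\pi(Z)=b$. Otherwise $E_\pi(Z)=E_{\pi\setminus\{V\}}(Z')$, where $Z'$ is the restriction of $Z$ to $S\setminus V$ with one entry changed. When $a$ is left, the change is as follows.

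- **(a)** If $P=\emptyset$, put $t=\max(S\setminus V)$ and $Z_t'=Z_tL_b$.
- **(b)** If $P\ne\emptyset$, let $j$ be the first element of $P$ and $U$ its block. Put $t=\min(U\cap P)$ and $Z_t'=L_bZ_t$.

When $a$ is right, replace $L_b$ by $R_b$ and "first" by "last". In the pictures of [CNS2], $U$ is the block whose spine is adjacent to $a$: the spines passing the height of $a$ belong to the blocks that meet $P$, and from left to right they appear in the order $\prec$ of their elements in $P$.

**Lemma 3.** *If $T_i\in\mathcal A_{\chi(i)}$ for $i\in S$, then $E_\pi(T)=m_\pi(T_S)$.*

*Proof.* We first record a property of the recursion.

> $(*)$ Suppose $t$ lies in a block $U$ of $\sigma$, and no block of $\sigma$ has minimum greater than $t$. Put $Q=\{i\in U:i\ge t\}$. Then $E_\sigma(Z)$ depends on $(Z_i)_{i\in Q}$ only through the vector $(\prod_{i\in Q}Z_i)\xi$.

Indeed, any block removed before $U$ has minimum less than $t$, so it is removed by rule (b). If this changes an entry of $U$, that entry has index at most $t$ and is multiplied on the left. The entries of $U$ are eventually used only to compute $p\big((\prod_{i\in U}Z_i)\xi\big)$. This proves $(*)$.

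We now use induction on the number of blocks, the case of one block being clear. Assume that $a$ is left; the other case is the mirror image.

The set $V\cup P=\{i\in S:i\ge a\}$ is an interval of $S$ with first element $a$. Another block with a point between two points of $V$ would lie entirely between them, hence inside $P$. Its minimum would exceed $a$, which is impossible. So $V$ is an initial segment of $V\cup P$, and in particular an interval of $S$.

Put $\sigma=\pi\setminus\{V\}$. Contract $V$ and absorb $b=m(T_V)$ into either neighbouring tensor factor. This gives a tuple $T''$ with $T''_i\in\mathcal A_{\chi(i)}$, and by induction
$$m_\pi(T_S)=m_\sigma(T''_{S\setminus V})=E_\sigma(T'').$$
Since $E_\pi(T)=E_\sigma(T')$, we must compare $T'$ with $T''$. In both cases $(*)$ applies to the index $t$ chosen by the rule.

In case (a), $Q=\{t\}$. The index $t$ immediately precedes $V$ if it is left, and immediately follows $V$ if it is right. Absorbing $b$ there gives $T''_t=T_tL_b$ or $T''_t=T_tR_b$. Since $L_b\xi=R_b\xi$, we have $T''_t\xi=T'_t\xi$.

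In case (b), $Q=U\cap P$. The index $j$ immediately follows $V$ and is the first element of $Q$. Absorbing $b$ there gives $T''_Q=b\cdot T_Q$. Since $v$ is a bimodule map,
$$\Big(\prod_{i\in Q}T''_i\Big)\xi=v(b\cdot T_Q)=L_b\,v(T_Q)=\Big(\prod_{i\in Q}T'_i\Big)\xi .$$

In both cases $T'$ and $T''$ agree outside $Q$, so $(*)$ gives $E_\sigma(T')=E_\sigma(T'')$. ∎

Thus $\kappa(T_{[n]})=\kappa_{1_\chi}(T_1,\dots,T_n)$, and the Theorem is proved as stated in [CNS2].
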